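# A short proof that sampled local search handles outliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grunau and Rozhoň proved that k-means++ followed by sampled swaps, run on truncated distances, gives an $O(1/\varepsilon)$-approximation for k-means with $z$ outliers. The algorithm uses exactly $k$ centers, discards at most $(1+\varepsilon)z$ points, and takes time $\tilde O(nk/\varepsilon)$. We prove this theorem, for the same algorithm, from one inequality and one geometric sum. The proof uses no conditional sampling lemma, no Chernoff bound and no division into phases. It also removes a factor $\log(1/\varepsilon)$ from the $\varepsilon$-dependent term in the number of steps.

## 1. The theorem

Let $X$ be a set of $n$ points in a Euclidean space or a finite metric space, with distance $d$. As in [GR], distances between distinct points of $X$ lie in $[1,\Delta]$, and evaluating a distance takes unit time. We are given $\varepsilon\in(0,1]$ and integers $k\ge1$, $z\ge0$ with $k+z<n$. Put

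$$\varphi(S,C)=\sum_{x\in S}d(x,C)^2,\qquad \mathrm{OPT}=\min_{|C|=k,\ Y\subseteq X,\ |Y|=z}\varphi(X\setminus Y,C).$$

Optimal centers may lie anywhere in the space.

**The algorithm** [GR, Algorithm 4]. For each guess $g=2^i$ with $0\le i\le\lceil\log_2(n\Delta^2)\rceil$, do the following.

1. Set $B=300g/\varepsilon$ and $\Theta=B/z$. Define
$$\tau(x,y)=\min\{d(x,y)^2,\Theta\},\qquad \tau(x,C)=\min_{c\in C}\tau(x,c),$$
$$F(C)=\sum_{x\in X}\tau(x,C),\qquad D(C)=\{x\in X: d(x,C)^2\ge10\Theta\}.$$
To *sample from $C$* means to choose $p\in X$ with probability $\tau(p,C)/F(C)$.
2. Build $C_0$ by k-means++ seeding: take a uniformly random point of $X$, and then $k-1$ times add a point sampled from the current set.
3. For $s=1,\dots,T$, sample $p$ from $C_{s-1}$. Let $C_s$ be a $k$-subset of $C_{s-1}\cup\{p\}$ that minimizes $F$.

Among all pairs $(C,D)=(C_s,D(C_s))$ with $s\ge1$ and $|D|\le(1+\varepsilon)z$, over all guesses, return one that minimizes $\varphi(X\setminus D,C)$.

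Sampling is well defined because $n>k$. If $z=0$, then $\Theta=\infty$ and $D(C)=\emptyset$, and we read $\Theta\cdot0$ as $0$.

**Theorem.** *Let $T\ge1024\,k\,(L+2/\varepsilon)$, where either*

* *(a) $L=\ln(1+n\Delta^2)$ and $C_0$ is an arbitrary $k$-subset of $X$, or*
* *(b) $L=\ln(65+32\ln k)$ and $C_0$ is seeded as in step 2.*

*With probability at least $1/2$, the algorithm returns $k$ centers $C$ and a set $D$ such that*

$$|D|\le(1+\varepsilon)z,\qquad \varphi(X\setminus D,C)\le\frac{48000}{\varepsilon}\,\mathrm{OPT}.$$

*Its running time is $O(nT\log(2k)\log(n\Delta))$.*

For $\Delta=\mathrm{poly}(n)$ and the smallest allowed $T$, either part gives time $\tilde O(nk/\varepsilon)$. This is Theorem 3 of [GR].

Part (b) needs $O(k\log\log k+k/\varepsilon)$ steps. It therefore implies the formal version, Theorem 9 of [GR], which uses $O(k\log\log k+k\log(1/\varepsilon)/\varepsilon)$ steps. Logarithms inside $O(\cdot)$ are read as at least 1.

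The proof of (a) uses no outside result. Part (b) also uses the classical k-means++ bound, as the original proof does. The distributed and query-complexity results of [GR] are separate theorems and are not treated here.

## 2. Previous work and what is new

Charikar, Khuller, Mount and Narasimhan [CKMN] introduced the use of penalties to handle outliers. Krishnaswamy, Li and Sandeep [KLS] obtained a constant factor with exactly $z$ outliers by LP rounding, in large polynomial time. Seeding with truncated costs is due to Bhaskara, Vadgama and Xu [BVX].

The sampled swap is due to Lattanzi and Sohler [LS]. Its analysis without outliers was sharpened in [CGPR] and [BCLP].

The simplest previous proof of the outlier theorem that I know is the original one. It consists of nine lemmas in Appendix C of [GR], which rest on sampling lemmas from its Appendix A. Two later results are close but do not give the theorem:

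* Guo, Kulkarni, Li and Xian [GKLX] analyze exhaustive $\ell$-swap search for k-median with penalties. They discard $(1+1/\ell)(1+\gamma)z$ points, for any $\gamma>0$, in time $n^{O(\ell)}$. With single swaps this bound exceeds $2z$.
* Huang, Feng, Huang, Xu and Wang [H+] avoid the dependence on $\Delta$ with a different algorithm. It opens $O(k/\varepsilon)$ centers, in time quadratic in $1/\varepsilon$, and then runs a separate center reduction.

The present proof simplifies the original in three ways.

1. **It bounds the weight of the improving points directly.** The analyses in [LS, CGPR, GR, BCLP] define good clusters, show that these carry much of the cost, and then use a separate lemma about sampling inside a cluster. We replace these stages by the pointwise inequality (5), averaged *uniformly* over each cluster.
2. **One inequality controls both the cost and the number of outliers.** The original proof treats these in two phases, each with its own class of useful clusters and its own progress lemmas. We give clusters weight $1$ or $1/2$ and sum once. The current cost of the true outliers cancels in this sum. The "cheap" clusters of [GR], and its bijection between clusters and centers, are not needed.
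3. **Convergence is one geometric sum.** This also saves the factor $\log(1/\varepsilon)$.

Some ideas are retained, and are reproved below. Rerouting a point through its optimal center, and weighting the test swaps, are standard in local search [A+, K+, GT]. Trimming the optimal clusters, so that the far ones have constant truncated cost, comes from [GR]. The counting in Lemma 2 is the fitness-level method [W].

## 3. The inequality

Since $n-z>k$, two inliers of an optimal solution share a center. Hence $1/2\le\mathrm{OPT}\le n\Delta^2$, and some guess satisfies $\mathrm{OPT}\le g\le2\,\mathrm{OPT}$. Fix this guess from now on. Then

$$29\,\mathrm{OPT}\le\varepsilon B/10,\qquad B\le600\,\mathrm{OPT}/\varepsilon. \tag{1}$$

The function $\sqrt\tau=\min\{d,\sqrt\Theta\}$ is a metric. In particular, $\tau(x,y)\le2\tau(x,p)+2\tau(p,y)$ for all $x,y,p$.

Fix a set $C$ of $k$ centers, and write

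$$t(x)=\tau(x,C),\qquad t(S)=\sum_{x\in S}t(x),\qquad F=t(X),\qquad D=D(C).$$

A point sampled from $C$ lies in $S$ with probability $t(S)/F$. We also write $\tau(S,p)=\sum_{x\in S}\tau(x,p)$ and $C-c+p=(C\setminus\{c\})\cup\{p\}$. Ties between nearest centers are broken in a fixed way.

**Lemma 1.** *Let $\delta\ge0$, and let $W$ be the set of $p\in X$ such that $F(C-c+p)<F-\delta$ for some $c\in C$. Then*

$$2\,t(W)\ \ge\ \frac{F+3\,t(D)}4-B-29\,\mathrm{OPT}-k\delta .$$

**Proof.** Fix an optimal solution. Let $Z$ consist of its $z$ outliers and of the inliers whose cost in it exceeds $\Theta$. Then $\Theta|Z|\le B+\mathrm{OPT}$.

The optimal solution partitions $X\setminus Z$ into at most $k$ nonempty *clusters*. A cluster $A$ has an optimal center $o_A$ and diameter at most $2\sqrt\Theta$. The costs $\mathrm{opt}(A)=\tau(A,o_A)$ sum to at most $\mathrm{OPT}$.

Call $A$ *far* if it meets $D$, and *near* otherwise. Let $N$ be the union of the near clusters. Since $\sqrt{10}-2>1$, every point $x$ of a far cluster has $t(x)=\Theta$.

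*Step 1: the price of deleting a center.* The *anchor* of a near cluster $A$ is the center in $C$ nearest to $o_A$. Define

$$r(x)=\begin{cases}\tau(x,\text{anchor of }A)-t(x)&\text{if $x$ lies in a near cluster }A,\\ \Theta-t(x)&\text{otherwise.}\end{cases}$$

Then $r\ge0$, and $r=0$ on far clusters.

For $x$ in a near cluster $A$, put $a=\sqrt{t(x)}$ and $b=\sqrt{\tau(x,o_A)}$. In the metric $\sqrt\tau$, the anchor is within $a+b$ of $o_A$, and hence within $a+2b$ of $x$. So

$$r(x)\le4ab+4b^2\le a^2/4+20b^2 .$$

Let $R(c)$ be the sum of $r(x)$ over the points $x\in X$ whose nearest center is $c$. Summing $r$ over $N$ and $Z$ gives

$$\sum_{c\in C}R(c)\ \le\ \frac{t(N)}4-t(Z)+B+21\,\mathrm{OPT}. \tag{2}$$

*Step 2: a center to delete for each cluster.* If $A$ is near and shares its anchor with no other cluster, let $c_A$ be that anchor. For every other cluster, let $c_A$ be a non-anchor in $C$ with the least value of $R$.

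Suppose there are $f$ far clusters, and $h$ near clusters that share their anchor. There are at most $(k-f-h)+h/2$ anchors, and so at least $f+h/2$ non-anchors. In particular, a non-anchor exists whenever one is needed.

Set $w_A=1$ for far clusters and $w_A=1/2$ for near ones. Each anchor is chosen at most once. The cheapest non-anchor is chosen with total weight $f+h/2$, which is at most the number of non-anchors. Therefore

$$\sum_A w_A\,R(c_A)\le\sum_{c\in C}R(c). \tag{3}$$

Now replace $c_A$ by a point $p\in A$. The points of $A$ pay at most $\tau(A,p)$ in total. The anchors of all other clusters survive. So the cost of a point $x\notin A$ rises by at most $r(x)$, and it rises only if its nearest center was $c_A$. Thus

$$F-F(C-c_A+p)\ \ge\ t(A)-\tau(A,p)-R(c_A). \tag{4}$$

*Step 3: the weight of the improving points.* We claim that every $p\in A$ satisfies

$$2|A|\,t(p)\,\mathbf 1[p\in W]\ \ge\ t(A)-2\tau(A,p)-R(c_A)-\delta. \tag{5}$$

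If $p\notin W$, the right side is at most $0$ by (4). If $p\in W$, sum $t(x)\le2\tau(x,p)+2t(p)$ over $x\in A$ and use $R(c_A)+\delta\ge0$. This proves the claim.

Since $\tau(x,p)\le2\tau(x,o_A)+2\tau(p,o_A)$, the uniform average of $\tau(A,p)$ over $p\in A$ is at most $4\,\mathrm{opt}(A)$. Averaging (5) over $p\in A$ therefore gives

$$2\,t(W\cap A)\ \ge\ t(A)-8\,\mathrm{opt}(A)-R(c_A)-\delta. \tag{6}$$

*Step 4: summing.* Multiply (6) by $w_A\le1$ and sum over the clusters. We have $\sum_Aw_A\,t(A)=F-t(Z)-t(N)/2$. When we apply (3) and (2), the terms $t(Z)$ cancel, leaving

$$2\,t(W)\ \ge\ F-\tfrac34\,t(N)-B-29\,\mathrm{OPT}-k\delta .$$

Finally, $N$ and $D$ are disjoint, so $t(N)\le F-t(D)$. ∎

## 4. Counting bad iterates

Call $C$ *good* if $t(D)\le(1+\varepsilon)B$ and $F\le8B$, and *bad* otherwise.

A good $C$ is what the theorem asks for. Since $t(D)=\Theta|D|$, we have $|D|\le(1+\varepsilon)z$. Every $x\notin D$ has $d(x,C)^2\le10\,t(x)$, so by (1),

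$$\varphi(X\setminus D,C)\le10F\le80B\le48000\,\mathrm{OPT}/\varepsilon .$$

**Lemma 2.** *Start from any $k$-subset $C_0$ of $X$, and let $\lambda=\ln(1+F(C_0)/B)$. If the local search runs forever, the expected number of indices $s$ for which $C_s$ is bad is at most $512\,k\,(\lambda+2/\varepsilon)$.*

**Proof.** The potential $\Phi=F-B$ never increases, because a step may keep the old centers. We first show that every bad $C$ satisfies

$$\Phi>\varepsilon B\qquad\text{and}\qquad \Psi:=\frac{F+3\,t(D)}4-B-29\,\mathrm{OPT}\ \ge\ \frac\Phi8 .$$

There are two cases, and both use (1).

* If $t(D)>(1+\varepsilon)B$, then $\Phi\ge t(D)-B>\varepsilon B$, and $\Psi\ge\Phi/4+\tfrac34\varepsilon B-\tfrac1{10}\varepsilon B\ge\Phi/8$.
* If $F>8B$, then $\Phi>7B$, and $\Psi\ge F/4-1.1B=\Phi/4-0.85B\ge\Phi/8$.

Put $q=1-1/(16k)$ and apply Lemma 1 with $\delta=\Phi/(16k)$. It gives $t(W)\ge\Phi/32$. So a step from a bad $C$ produces a new potential $\Phi'$ with

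$$\Pr[\Phi'<q\Phi]\ \ge\ \frac{\Phi}{32F}=\frac1{32\,(1+B/\Phi)}. \tag{7}$$

Every bad $C$ belongs to one *level* $j\ge0$, defined by

$$\varepsilon Bq^{-j}<\Phi\le\varepsilon Bq^{-j-1}.$$

By (7), whatever the past, a step from a bad iterate at level $j$ leaves that level forever with probability at least $1/(32(1+q^j/\varepsilon))$. The expected number of bad iterates at level $j$ is therefore at most $32(1+q^j/\varepsilon)$.

Level $j$ can occur only if $q^{-j}<F(C_0)/(\varepsilon B)$. Taking logarithms gives

$$\frac j{16k}\le\lambda+\ln\frac1\varepsilon\le\lambda+\frac1\varepsilon-1 .$$

So at most $16k(\lambda+1/\varepsilon)$ levels can occur. Since $\sum_{j\ge0}q^j=16k$, the expected number of bad iterates is at most

$$32\Big(16k\big(\lambda+\tfrac1\varepsilon\big)+\frac{16k}\varepsilon\Big)=512\,k\Big(\lambda+\frac2\varepsilon\Big).\qquad ∎$$

## 5. Proof of the theorem

**Success probability.** It suffices to show that $\mathbb E\lambda\le L$. Lemma 2 then bounds the expected number of bad iterates by $T/2$. By Markov's inequality, $C_1,\dots,C_T$ are all bad with probability at most $1/2$. If one of them is good, the returned pair meets the outlier bound and costs no more than the good iterate does.

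In case (a), $F(C_0)\le n\Delta^2$ and $B\ge1$, so $\lambda\le L$.

In case (b), we use the following published result.

> **Arthur and Vassilvitskii** [AV, Theorem 5.1, with exponent 2]. In any metric space, the expected sum of squared distances to the $k$ centers chosen by k-means++ seeding is at most $16(\ln k+2)$ times the sum for any $k$ centers.

Step 2 of the algorithm is this seeding in the metric $\sqrt\tau$. In that metric the optimal centers cost at most $\mathrm{OPT}+z\Theta\le2B$. Hence $\mathbb E F(C_0)\le32(\ln k+2)B$, and Jensen's inequality gives $\mathbb E\lambda\le\ln(65+32\ln k)=L$.

**Running time.** For each $x\in X$, keep its distances to the current centers in a balanced search tree. Inserting or deleting a center takes $O(n\log 2k)$ time. So does sampling, or evaluating $D(C)$ and $\varphi(X\setminus D(C),C)$.

After inserting $p$, let each point charge its nearest center the difference between its second-smallest and smallest $\tau$-values. The total charge to $c$ is exactly the increase in $F$ caused by deleting $c$. One pass over $X$ therefore finds the best deletion.

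There are $k+T=O(T)$ rounds for each of the $O(\log(n\Delta))$ guesses, which gives the stated time. ∎
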